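\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage{hyperref}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Prod}[1]{\mathrm{Prod}(#1)}
\newcommand{\Cogen}[1]{\mathrm{Cogen}(#1)}
\newcommand{\filt}[1]{\mathrm{filt}(#1)}
\newcommand{\Ind}[1]{\mathrm{Ind}(#1)}
\newcommand{\fmod}[1]{\mathrm{mod}(#1)}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Escr}{\mathscr{E}}
\newcommand{\TT}{\mathbb{T}}
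\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Sbig}{\widehat{\mathcal{S}}}
\newcommand{\Rbig}{\widehat{\mathcal{R}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\title{Exchange triangles and minimal inclusions of torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angeleri H\"ugel, Laking, \v{S}\v{t}ov\'{\i}\v{c}ek and Vit\'oria proved that the minimal inclusions of torsion classes over an artinian ring, and more generally in a length heart, are given by irreducible mutations of cosilting objects. We give a short proof of this theorem in its full generality. It rests on one lemma about triangles and on the existence of injective envelopes. We also give short proofs of their description of mutation by HRS-tilts, from which we remove a hypothesis, and of their criteria for the existence of mutations, one of which needs a correction.
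\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

To mutate an object is to keep one part of it and to replace the rest by means of an approximation. Aihara and Iyama \cite{AI} defined this operation for silting objects. For a finite-dimensional algebra, it was shown in \cite{AIR} that irreducible mutations of two-term silting complexes describe the minimal inclusions among functorially finite torsion classes. Arbitrary minimal inclusions are labelled by bricks \cite{BCZ,DIRRT}, and arbitrary torsion classes are represented by large two-term cosilting complexes \cite{CB,BZ,ZW}. Angeleri H\"ugel, Laking, \v{S}\v{t}ov\'{\i}\v{c}ek and Vit\'oria \cite{ALSV} connected these two descriptions: they defined mutation of large cosilting objects and proved that it accounts for every minimal inclusion. Their theorem is the starting point of the recent papers \cite{An,ALS,EHW}, and we know of no other proof of it. The proof in \cite{ALSV} draws on much of the theory of Grothendieck hearts, which suggests the following question.

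\medskip
\noindent\textbf{Question:} How much of that theory is needed to pass from a minimal inclusion to a mutation?

\medskip
We show that the existence of injective envelopes is enough. We also revisit the other two theorems announced in the introduction of \cite{ALSV}, keeping the letters used there. All references to \cite{ALSV} are to its first arXiv version; we have not compared this with the journal version.

\medskip
\noindent\textbf{Summary of main results.} For a cosilting object $\sigma$ we write $\TT_\sigma$, $\Hcal_\sigma$ and $H^0_\sigma$ for its t-structure, heart and cohomological functor. The first result translates mutation into HRS-tilting.

\begin{theoremA}[Theorem~\ref{thm:A}]
For cosilting objects $\sigma$ and $\sigma'$ in a triangulated category with products, put $\Escr=\Prod{\sigma}\cap\Prod{\sigma'}$. The following are equivalent.
\begin{enumerate}
\item $\sigma'$ is a right mutation of $\sigma$.
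\item $\sigma$ is a left mutation of $\sigma'$.
\item $\TT_{\sigma'}$ is the right HRS-tilt of $\TT_\sigma$ at the torsion pair cogenerated by $H^0_\sigma(\Escr)$.
\item The class ${}^{\perp_0}H^0_{\sigma'}(\Escr)$ is closed under products in $\Hcal_{\sigma'}$, and $\TT_\sigma$ is the left HRS-tilt of $\TT_{\sigma'}$ at the torsion pair with this torsion-free class.
\end{enumerate}
\end{theoremA}

This contains \cite[Theorem 3.5 and Corollary 3.7]{ALSV}. There, condition (3) also requires that $\sigma$ have an $\Escr$-precover, which turns out to be automatic. The second result concerns the \textbf{existence of mutations}.

\begin{theoremB}[Theorem~\ref{thm:B}]
In a compactly generated triangulated category, let $\sigma$ be a pure-injective cosilting object, let $\Escr=\Prod\Escr\subseteq\Prod\sigma$, and let $(\Scal,\Rcal)$ be the torsion pair cogenerated by $H^0_\sigma(\Escr)$.
\begin{enumerate}
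\item A right mutation of $\sigma$ with respect to $\Escr$ exists if and only if $\Rcal$ is closed under direct limits, if and only if $\sigma$ has an $\Escr$-cover.
\item A left mutation of $\sigma$ with respect to $\Escr$ exists if and only if $\Scal$ is closed under products, if and only if an $\Escr$-envelope $\sigma\to\varepsilon_0$ and its cone $\varepsilon_1$ give a cosilting object $\varepsilon_0\oplus\varepsilon_1$ with $\Escr\subseteq\Prod{\varepsilon_0\oplus\varepsilon_1}$.
\end{enumerate}
All these mutations are pure-injective.
\end{theoremB}

This is \cite[Theorem 4.9]{ALSV}, except that the inclusion $\Escr\subseteq\Prod{\varepsilon_0\oplus\varepsilon_1}$ is absent there. Without it the statement is false (Example~\ref{ex:counter}). The original proof uses El Bashir's theorem on covers and the theorem that quasi-cotilting torsion pairs are of finite type, which extends Bazzoni's theorem on cotilting modules \cite{Ba}. We replace the former by an application of Zorn's lemma and the latter by a pigeonhole argument (Lemma~\ref{lem:pigeon}).

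Our main goal is the \textbf{theorem on minimal inclusions}. We prove it for length hearts, in a setting that includes that of \cite[Corollary 9.14]{ALSV}. For module categories it reads as follows.

\begin{theoremC}[Theorem~\ref{thm:C}]
Let $A$ be a left artinian ring, let $\fu=(\Ucal,\Vcal)$ and $\ft=(\Tcal,\Fcal)$ be torsion pairs in $\fmod A$ with $\Ucal\subseteq\Tcal$, and let $\sigma_\fu$ and $\sigma_\ft$ be their two-term cosilting complexes. The following are equivalent.
\begin{enumerate}
\item $\sigma_\ft$ is an irreducible right mutation of $\sigma_\fu$.
\item $\sigma_\fu$ is an irreducible left mutation of $\sigma_\ft$.
\item $\Tcal\cap\Vcal=\filt M$ for some brick $M$.
\item $\Ucal\subseteq\Tcal$ is a minimal inclusion of torsion classes.
\end{enumerate}
\end{theoremC}

In \cite{ALSV}, the proof of Theorem C goes through Theorem B, the local coherence of the tilted hearts, homotopy colimits, the Herzog--Krause classification of hereditary torsion pairs of finite type, Ringel's theorem on semibricks, almost torsion objects and the description of minimal inclusions in \cite{BCZ}. Our proof uses none of these, and it involves no direct limits. Two observations take their place. First, for a minimal inclusion there is a non-zero map between any two non-zero objects of $\Tcal\cap\Vcal$, and this forces a shortest one to be simple in the heart tilted at $\fu$. Secondly, when both cosilting objects are given, an injective envelope in one heart already yields the triangle that mutates them.

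Several ideas are taken from earlier work. The definition of mutation, its comparison with HRS-tilts, and the picture of a mutation as an exchange of injective envelopes of simple objects are due to \cite{ALSV}. Simple objects of tilted hearts are studied in \cite{AHL}, and the intervals that occur in Proposition~\ref{prop:simples} in \cite{AP}. For finite-dimensional algebras, the equivalence of (3) and (4) in Theorem C goes back to \cite{BCZ,DIRRT}. The computations in Section~\ref{sec:mut} are of the kind used in \cite{AI}; see \cite{BN} for a version for product-closed silting subcategories of extriangulated categories. Further credits are given in Section~\ref{sec:pure}.

\medskip
\noindent\textbf{Structure of the paper.}
\begin{itemize}
\item Section~\ref{sec:prelim} states the background results that we use. All of them predate \cite{ALSV}.
\item Section~\ref{sec:mut} contains the lemma on exchange triangles and the proof of Theorem A.
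\item Section~\ref{sec:pure} treats pure-injective cosilting objects and proves Theorem B.
\item Section~\ref{sec:bricks} proves Theorem C. It is independent of Section~\ref{sec:pure}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Subcategories are full and closed under isomorphisms. Throughout, $\Dcal$ is a triangulated category with products. For a class $\Mcal$ of objects, $\Prod\Mcal$ consists of the summands of products of objects of $\Mcal$. In an abelian category, $\Cogen\Mcal$ consists of the subobjects of such products, and $\filt\Mcal$ of the objects having a finite filtration with factors in $\Mcal$. We write $\Mcal\star\Ncal$ for the class of middle terms of triangles, or short exact sequences, $M\to X\to N$ with $M\in\Mcal$ and $N\in\Ncal$. For $I\subseteq\ZZ$ we put
\[
{}^{\perp_I}\Mcal=\{X\mid\Hom(X,\Mcal[i])=0\text{ for }i\in I\},\qquad
\Mcal^{\perp_I}=\{X\mid\Hom(\Mcal,X[i])=0\text{ for }i\in I\}.
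\]
An object $C$ \textbf{cogenerates} $\Dcal$ if ${}^{\perp_\ZZ}C=0$. The coordinate inclusions of a power are denoted by $\iota_i\colon X\to X^I$.

A map $p\colon E\to X$ with $E\in\Escr$ is an \textbf{$\Escr$-precover} if all maps from $\Escr$ to $X$ factor through it. It is an \textbf{$\Escr$-cover} if, moreover, $pa=p$ implies that $a\colon E\to E$ is invertible. \textbf{Preenvelopes} and \textbf{envelopes} are the dual notions.

\subsection{Torsion pairs and HRS-tilts}
A \textbf{t-structure} is a pair $\TT=(\Xcal,\Ycal)$ of summand-closed subcategories with $\Hom(\Xcal,\Ycal)=0$, $\Xcal[1]\subseteq\Xcal$ and $\Xcal\star\Ycal=\Dcal$. Its \textbf{heart} $\Hcal=\Xcal[-1]\cap\Ycal$ is abelian, and the short exact sequences in $\Hcal$ are the triangles with all three terms in $\Hcal$ \cite{BBD}. In particular, $\filt\Mcal$ is the same in every heart containing $\Mcal$. For a second t-structure $\TT'=(\Xcal',\Ycal')$ with heart $\Hcal'$, we write
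\[
\TT\rightsquigarrow\TT'\quad\text{if}\quad\Ycal[-1]\subseteq\Ycal'\subseteq\Ycal .
\]
The next result holds in any triangulated category.

\begin{proposition}[{\cite{HRS}, \cite[Lemma 1.1.2]{Pol}, \cite[Proposition 2.1]{Wo}}]\label{prop:HRS}
The torsion pairs $(\Scal,\Rcal)$ in $\Hcal$ correspond bijectively to the t-structures $\TT'$ with $\TT\rightsquigarrow\TT'$, by
\[
\Xcal'=\Xcal\star\Scal,\quad \Ycal'=\Rcal\star\Ycal[-1],\qquad
\Scal=\Xcal'\cap\Ycal=\Hcal\cap\Hcal'[1],\quad \Rcal=\Hcal\cap\Ycal'.
\]
Moreover, $(\Rcal,\Scal[-1])$ is a torsion pair in $\Hcal'$, and $\Ycal=\Scal\star\Ycal'$.
\end{proposition}

One calls $\TT'$ the \textbf{right HRS-tilt} and $\TT'[1]$ the \textbf{left HRS-tilt} of $\TT$ at $(\Scal,\Rcal)$. Thus $\TT$ is the left HRS-tilt of $\TT'$ at $(\Rcal,\Scal[-1])$.

\subsection{Cosilting t-structures}
An object $\sigma$ is \textbf{cosilting} if $\TT_\sigma=({}^{\perp_{\le0}}\sigma,{}^{\perp_{>0}}\sigma)$ is a t-structure. Then $\sigma$ cogenerates $\Dcal$, and the heart is $\Hcal_\sigma={}^{\perp_{\ne0}}\sigma$. Cosilting objects with the same t-structure are \textbf{equivalent}.

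\begin{proposition}[{\cite[Proposition 4.3 and Lemma 4.5]{PV}, \cite[Lemma 2.8]{AMV}}]\label{prop:cosilt}
Let $\sigma$ be cosilting, with $\TT_\sigma=(\Xcal,\Ycal)$.
\begin{enumerate}
\item $\Prod\sigma=\Ycal\cap\Ycal^{\perp_1}$.
\item $H^0_\sigma(\sigma)$ is an injective cogenerator of $\Hcal_\sigma$, and $H^0_\sigma$ is an equivalence from $\Prod\sigma$ to the category of injective objects of $\Hcal_\sigma$.
\item $H^0_\sigma$ induces a bijection $\Hom(X,\alpha)\to\Hom(H^0_\sigma(X),H^0_\sigma(\alpha))$ for all $X\in\Dcal$ and $\alpha\in\Prod\sigma$.
\end{enumerate}
\end{proposition}

The heart $\Hcal_\sigma$ has products, obtained by applying $H^0_\sigma$ to products in $\Dcal$, and it is well-powered because it has a cogenerator. So a class in $\Hcal_\sigma$ that is closed under subobjects, products and extensions is a torsion-free class. In particular, each $\Escr=\Prod\Escr\subseteq\Prod\sigma$ gives the torsion pair \textbf{cogenerated by} $H^0_\sigma(\Escr)$, namely
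\[
(\Scal,\Rcal)=(\Hcal_\sigma\cap{}^{\perp_0}\Escr,\ \Cogen{H^0_\sigma(\Escr)}).
\]
Here $\Scal$ is a Serre subcategory, that is, it is closed under subobjects, quotients and extensions. An injective object of $\Rcal$ is a summand of an object of $H^0_\sigma(\Escr)$, so
\begin{equation}\label{eq:E}
\Escr=\Prod\sigma\cap\Scal^{\perp_0}.
\end{equation}

A \textbf{summation map} is a map $s\colon X^I\to X$ with $s\iota_i=1_X$ for all $i\in I$. We need two facts about purity. The reader may take the first as a definition.

\begin{proposition}\label{prop:pure}
Let $\Dcal$ be compactly generated.
\begin{enumerate}
\item \cite[Theorem 1.8]{Kr} An object $X$ is pure-injective if and only if it has a summation map $X^I\to X$ for every set $I$. Pure-injectivity passes to products and summands.
\item \cite[Section 3]{AMV} The heart of a pure-injective cosilting object is a Grothendieck category.
\end{enumerate}
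\end{proposition}

\section{Mutation and exchange triangles}\label{sec:mut}

\begin{definition}[{\cite[Definition 3.2]{ALSV}}]
Let $\sigma$ and $\sigma'$ be cosilting objects and $\Escr=\Prod\sigma\cap\Prod{\sigma'}$. Then $\sigma'$ is a \textbf{right mutation} of $\sigma$ if there is a triangle $\beta\to E\to\sigma\to\beta[1]$ in which $E\to\sigma$ is an $\Escr$-precover and $E\oplus\beta$ is a cosilting object equivalent to $\sigma'$. It is a \textbf{left mutation} of $\sigma$ if there is a triangle $\sigma\to E\to\alpha\to\sigma[1]$ in which $\sigma\to E$ is an $\Escr$-preenvelope and $E\oplus\alpha$ is a cosilting object equivalent to $\sigma'$. In either case the mutation is said to be \textbf{with respect to} $\Escr$.
\end{definition}

We start with a way to recognise cosilting objects.

\begin{lemma}\label{lem:recognise}
Let $\TT=(\Xcal,\Ycal)$ be a t-structure. If $C\in\Ycal\cap\Ycal^{\perp_1}$ cogenerates $\Dcal$, then $C$ is cosilting and $\TT_C=\TT$.
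\end{lemma}
\begin{proof}
Since $\Ycal[-1]\subseteq\Ycal$, we have $\Xcal\subseteq{}^{\perp_{\le0}}C$ and $\Ycal\subseteq{}^{\perp_{>0}}C$. Take a triangle $X\to D\to Y\to X[1]$ with $X\in\Xcal$ and $Y\in\Ycal$. If $D\in{}^{\perp_{\le0}}C$, then $Y\in{}^{\perp_\ZZ}C=0$. If $D\in{}^{\perp_{>0}}C$, then $X\in{}^{\perp_\ZZ}C=0$. So both inclusions are equalities.
\end{proof}

All our mutations will come from the next lemma.

\begin{lemma}\label{lem:exchange}
Let $\TT\rightsquigarrow\TT'$ be t-structures, with corresponding torsion pair $(\Scal,\Rcal)$ in $\Hcal$. Put $\Ccal=\Ycal\cap\Ycal^{\perp_1}$, $\Ccal'=\Ycal'\cap(\Ycal')^{\perp_1}$ and $\Escr=\Ccal\cap\Ccal'$.
\begin{enumerate}
\item $\Escr=\Ycal'\cap\Ycal^{\perp_1}=\Ccal\cap\Scal^{\perp_0}=\Ccal'\cap\Scal^{\perp_1}$.
\item Let $\beta\xrightarrow{f}E\xrightarrow{p}\alpha\to\beta[1]$ be a triangle with $E\in\Escr$, $\alpha\in\Ycal$ and $\beta\in(\Ycal')^{\perp_1}$, and suppose that $\alpha$ or $\beta$ cogenerates $\Dcal$. Then $E\oplus\alpha$ and $E\oplus\beta$ are cosilting, with t-structures $\TT$ and $\TT'$ respectively. The map $f$ is an $\Escr$-preenvelope and $p$ is an $\Escr$-precover.
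\end{enumerate}
\end{lemma}
\begin{proof}
(1): The first equality follows from $\Ycal'\subseteq\Ycal$. The others follow from $\Ycal'=\Ycal\cap\Scal^{\perp_0}$ and $\Ycal^{\perp_1}=(\Ycal')^{\perp_1}\cap\Scal^{\perp_1}$, which hold because $\Xcal'=\Xcal\star\Scal$ and $\Ycal=\Scal\star\Ycal'$.

(2): The inclusion $\Ycal[-1]\subseteq\Ycal'$ gives $\alpha[-1]\in\Ycal'$ and $\beta[1]\in\Ycal^{\perp_1}$. Taking extensions with $E$, we get $\beta\in\Ycal'$ and $\alpha\in\Ycal^{\perp_1}$. So $E\oplus\alpha\in\Ccal$ and $E\oplus\beta\in\Ccal'$. By the triangle, both objects cogenerate $\Dcal$, and Lemma~\ref{lem:recognise} applies. The last assertion follows from $\Hom(\alpha[-1],\Escr)=0=\Hom(\Escr,\beta[1])$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $\sigma$ be cosilting, let $\Escr=\Prod\Escr\subseteq\Prod\sigma$, and let $(\Scal,\Rcal)$ be the torsion pair cogenerated by $H^0_\sigma(\Escr)$.
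\begin{enumerate}
\item If $\beta\to E\xrightarrow{p}\sigma\to\beta[1]$ is a triangle and $p$ is an $\Escr$-precover, then $E\oplus\beta$ is a right mutation of $\sigma$ with respect to $\Escr$. Its t-structure is the right HRS-tilt of $\TT_\sigma$ at $(\Scal,\Rcal)$.
\item The object $\sigma$ has an $\Escr$-preenvelope. If $\Scal$ is closed under products and $f\colon\sigma\to E$ is any $\Escr$-preenvelope, with cone $\alpha$, then $E\oplus\alpha$ is a left mutation of $\sigma$ with respect to $\Escr$. Its t-structure is the left HRS-tilt of $\TT_\sigma$ at $({}^{\perp_0}\Scal,\Scal)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\TT_\sigma=(\Xcal,\Ycal)$.

(1): Let $\TT'$ be the right HRS-tilt. By \eqref{eq:E}, the class that Lemma~\ref{lem:exchange} attaches to $\TT_\sigma\rightsquigarrow\TT'$ is $\Escr$. So it suffices to show that $\Hom(Y,\beta[1])=0$ for $Y\in\Ycal'$. As $H^0_\sigma(Y)\in\Rcal$, there is a map $u\colon Y\to E'$ with $E'\in\Escr$ and $H^0_\sigma(u)$ monic. By Proposition~\ref{prop:cosilt}, every map $Y\to\sigma$ factors through $u$, hence through $p$. Since $\Hom(Y,E[1])=0$, the claim follows.

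(2): Let $S$ be the torsion part of $Q=H^0_\sigma(\sigma)$. Any embedding of $Q/S$ in an object of $H^0_\sigma(\Escr)$ gives an $\Escr$-preenvelope of $\sigma$. This preenvelope factors through $f$, so the kernel of $H^0_\sigma(f)$ is contained in $S$ and lies in $\Scal$. If $\Scal$ is closed under products, it is a torsion-free class, and the left HRS-tilt $\TT^+$ has coaisle $\Ycal^+=\Scal[1]\star\Ycal$. The torsion class corresponding to $\TT^+\rightsquigarrow\TT_\sigma$ is $\Scal[1]$, so the class attached to this pair by Lemma~\ref{lem:exchange} is $\Prod\sigma\cap(\Scal[1])^{\perp_1}=\Escr$. Finally, $\alpha\in\Ycal[1]$ and $H^{-1}_\sigma(\alpha)=\ker H^0_\sigma(f)\in\Scal$. Hence $\alpha\in\Ycal^+$, and Lemma~\ref{lem:exchange}(2) applies.
\end{proof}

\begin{theorem}\label{thm:A}
Let $\sigma$ and $\sigma'$ be cosilting objects and $\Escr=\Prod\sigma\cap\Prod{\sigma'}$. The following are equivalent.
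\begin{enumerate}
\item $\sigma'$ is a right mutation of $\sigma$.
\item $\sigma$ is a left mutation of $\sigma'$.
\item $\TT_{\sigma'}$ is the right HRS-tilt of $\TT_\sigma$ at the torsion pair cogenerated by $H^0_\sigma(\Escr)$.
\item The class $\Hcal_{\sigma'}\cap{}^{\perp_0}\Escr$ is closed under products in $\Hcal_{\sigma'}$, and $\TT_\sigma$ is the left HRS-tilt of $\TT_{\sigma'}$ at the torsion pair with this torsion-free class.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\TT=\TT_\sigma$ and $\TT'=\TT_{\sigma'}$. We first show that each of (1) and (2) implies both (3) and (4). In either case there is a triangle $\beta\to E\to\alpha\to\beta[1]$ with $E\in\Escr$ such that $E\oplus\alpha$ is equivalent to $\sigma$ and $E\oplus\beta$ to $\sigma'$. Let $i>0$. An object of $\Ycal'$ has no non-zero maps to $E[i]$ or $\beta[i+1]$, hence none to $\alpha[i]$. An object of $\Ycal[-1]$ has none to $\alpha[i-1]$ or $E[i]$, hence none to $\beta[i]$. Thus $\TT\rightsquigarrow\TT'$. If $\Scal=\Hcal\cap\Hcal'[1]$ is the corresponding torsion class, then (3) and (4) amount to
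\begin{equation}\label{eq:S}
\Scal=\Hcal\cap{}^{\perp_0}\Escr\qquad\text{and}\qquad\Scal[-1]=\Hcal'\cap{}^{\perp_0}\Escr .
\end{equation}
The inclusions $\subseteq$ hold by Lemma~\ref{lem:exchange}(1). Conversely, both right-hand sides are contained in ${}^{\perp_\ZZ}E$. For $X\in{}^{\perp_\ZZ}E$ the triangle gives $\Hom(X,\alpha[i])\cong\Hom(X[-1],\beta[i])$ for all $i\in\ZZ$, so $X\in\Hcal$ if and only if $X[-1]\in\Hcal'$. This proves \eqref{eq:S}.

(4)$\Rightarrow$(2): Apply Proposition~\ref{prop:exist}(2) to $\sigma'$.

(3)$\Rightarrow$(1): As $\sigma'\in\Ycal'$, we have $H^0_\sigma(\sigma')\in\Cogen{H^0_\sigma(\Escr)}$. So there is a map $f\colon\sigma'\to E$ with $E\in\Escr$ and $H^0_\sigma(f)$ monic, and its cone $\alpha$ lies in $\Ycal$. By Lemma~\ref{lem:exchange}(2), the object $E\oplus\alpha$ is equivalent to $\sigma$ and has an $\Escr$-precover. Having an $\Escr$-precover passes to products and summands, so $\sigma$ has one. Now apply Proposition~\ref{prop:exist}(1).
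\end{proof}

\section{Mutation and summation maps}\label{sec:pure}

In this section $\Dcal$ is compactly generated. The main difficulty in Theorem B is to show that a right mutation is pure-injective, and the following lemma settles it. Counting arguments on large powers already occur in Bazzoni's proof that cotilting modules are pure-injective \cite{Ba}, but we have not met this one in the literature.

\begin{lemma}\label{lem:pigeon}
Let $\alpha$ be pure-injective, and let $p\colon E\to\alpha$ be a map through which every map from a power of $E$ to $\alpha$ factors. If $f\colon E^I\to\alpha$ satisfies $f\iota_i=0$ for all $i\in I$, then $f=ph$ for a map $h\colon E^I\to E$ with $h\iota_i=0$ for all $i\in I$.
\end{lemma}
\begin{proof}
Choose a set $K$ with $|K|>|I\times\Hom(E^I,E)|$ and a summation map $s\colon\alpha^K\to\alpha$. Write $s\circ f^K=pg$ with $g\colon(E^I)^K\to E$. Let $\kappa_k\colon E^I\to(E^I)^K$ be the $k$-th inclusion, so that $pg\kappa_k=f$ for every $k\in K$. By the pigeonhole principle, there is an injection $\eta\colon I\to K$ such that all the maps $g\kappa_{\eta(i)}$ are equal to a single map $g_0$.

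Let $j\colon E^I\to(E^I)^K$ have component $\iota_i\pi_i$ at $\eta(i)$, where $\pi_i$ is the $i$-th projection, and component $0$ outside the image of $\eta$. Then $f^Kj=0$ and $j\iota_i=\kappa_{\eta(i)}\iota_i$. Hence $h=g_0-gj$ satisfies $ph=f$ and $h\iota_i=0$.
\end{proof}

If $\sigma$ is a pure-injective cosilting object, then $\Hcal_\sigma$ has injective envelopes, and a class of the form $\Cogen{H^0_\sigma(\Escr)}$ is closed under them. Using the injective envelope of $Q/S$ in the proof of Proposition~\ref{prop:exist}(2), we see that $\sigma$ has an $\Escr$-envelope.

\begin{proposition}\label{prop:pi}
Every left or right mutation of a pure-injective cosilting object $\sigma$ is pure-injective.
\end{proposition}
\begin{proof}
Let $g\colon X\to X'$ be a map with cone $Z$. Suppose that for every set $I$ there are maps $s\colon X^I\to X$ and $s'\colon(X')^I\to X'$ with $gs=s'g^I$ and all $s\iota_i$, $s'\iota_i$ invertible. Then $Z$ is pure-injective. Indeed, products of triangles are triangles, so $(s,s')$ extends to a morphism of triangles with third component $u\colon Z^I\to Z$. Each $u\iota_i$ is invertible by the five lemma, and $u\circ\prod_i(u\iota_i)^{-1}$ is a summation map.

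Consider a right mutation, given by an $\Escr$-precover $p\colon E\to\sigma$. Choose summation maps $s\colon\sigma^I\to\sigma$ and $t\colon E^I\to E$. Then $(pt-sp^I)\iota_i=0$ for all $i$, so Lemma~\ref{lem:pigeon} gives $h$ with $p(t-h)=sp^I$ and $(t-h)\iota_i=1$. Hence the cone of $p$ is pure-injective, and so is the mutation.

Now let $\sigma'$ be a left mutation with respect to $\Escr$, and let $f\colon\sigma\to E$ be an $\Escr$-envelope, with cone $\alpha$. By Theorem~\ref{thm:A} and Proposition~\ref{prop:exist}(2), the object $E\oplus\alpha$ is equivalent to $\sigma'$. In particular $\Hom(\alpha^I[-1],E)=0$. So, for a summation map $s\colon\sigma^I\to\sigma$, there is $t$ with $fs=tf^I$. Then $t\iota_if=f$, so $t\iota_i$ is invertible. Hence $\alpha$ is pure-injective, and so is $\sigma'$.
\end{proof}

In the next proof, the comparison of direct limits in two hearts follows an idea of Parra and Saor\'{\i}n \cite{PS} that is also used in \cite[Theorem 4.3]{ALSV}. The construction of the precover is in the tradition of torsion-free covers; see \cite{Te,BT}.

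\begin{theorem}\label{thm:B}
Let $\sigma$ be a pure-injective cosilting object, let $\Escr=\Prod\Escr\subseteq\Prod\sigma$, and let $(\Scal,\Rcal)$ be the torsion pair in $\Hcal=\Hcal_\sigma$ cogenerated by $H^0_\sigma(\Escr)$.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item[(a)] $\sigma$ has a right mutation with respect to $\Escr$.
\item[(b)] $\Rcal$ is closed under direct limits in $\Hcal$.
\item[(c)] $\sigma$ has an $\Escr$-cover.
\end{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item[(a)] $\sigma$ has a left mutation with respect to $\Escr$.
\item[(b)] $\Scal$ is closed under products in $\Hcal$.
\item[(c)] For an $\Escr$-envelope $\sigma\to\varepsilon_0$ with cone $\varepsilon_1$, the object $\varepsilon_0\oplus\varepsilon_1$ is cosilting and $\Escr\subseteq\Prod{\varepsilon_0\oplus\varepsilon_1}$.
\end{enumerate}
\end{enumerate}
All these mutations are pure-injective.
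\end{theorem}
\begin{proof}
The last assertion is Proposition~\ref{prop:pi}.

(1): By Proposition~\ref{prop:exist}(1), condition (a) holds if and only if $\sigma$ has an $\Escr$-precover. In particular, (c) implies (a). When (a) holds, we write $\sigma'$ for the mutation and $\Hcal'$ for its heart. This is a Grothendieck category by Proposition~\ref{prop:pi}, and $\Rcal$ is a torsion class in it.

(a)$\Rightarrow$(c): Take a triangle $\sigma[-1]\xrightarrow{w}\beta\to E\to\sigma$ defining the mutation. Write $\beta=\beta_0\oplus\beta_1$, where $H^0_{\sigma'}(\beta_0)$ is an injective envelope of the image of $H^0_{\sigma'}(w)$. By Proposition~\ref{prop:cosilt}, we have $w=(w_0,0)$, and every endomorphism $b$ of $\beta_0$ with $bw_0=w_0$ is invertible. Splitting off $\beta_1$ leaves a triangle $\sigma[-1]\xrightarrow{w_0}\beta_0\to E_0\xrightarrow{p}\sigma$ in which $p$ is still an $\Escr$-precover. If $pa=p$, then $a$ is part of an endomorphism $(1,b,a)$ of this triangle. So $b$ is invertible, and hence so is $a$.

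(a)$\Rightarrow$(b): Let $(X_i)_{i\in I}$ be a direct system in $\Rcal$, with direct limit $X$ in $\Hcal$. Each finite subset $F\subseteq I$ with a greatest element $m$ gives a split exact sequence $0\to Z_F\to\bigoplus_{i\in F}X_i\to X_m\to0$ with terms in $\Rcal$. Taking the direct limit over $F$ in $\Hcal$ and in $\Hcal'$, we obtain exact sequences
\[
0\to Z\to B\to X\to0\qquad\text{and}\qquad0\to Z'\to B'\to X'\to0 .
\]
The objects $Z'$, $B'$, $X'$ lie in the torsion class $\Rcal$ of $\Hcal'$. The objects $Z$ and $B=\bigoplus_iX_i$ embed in $\prod_iX_i$ in $\Hcal$, so they lie in $\Rcal$ too. Thus $Z\to B$ and $Z'\to B'$ are direct limits of the same maps in the category $\Rcal$. They are therefore isomorphic, and so are their cones. Hence $X\cong X'\in\Rcal$.

(b)$\Rightarrow$(a): Let $Q=H^0_\sigma(\sigma)$ and let $G$ be a generator of $\Hcal$. Consider the set of all maps $q_\lambda\colon J_\lambda\to Q$, where $J_\lambda$ is the injective envelope of a quotient of $G$ lying in $\Rcal$. The induced map $\bigoplus J_\lambda\to Q$ extends to $q\colon J=\prod J_\lambda\to Q$. Since $J\in H^0_\sigma(\Escr)$, it suffices to show that every $f\colon X\to Q$ with $X\in\Rcal$ factors through $q$.

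Consider the pairs $(Y,g)$ with $Y\subseteq X$, $X/Y\in\Rcal$, and $g\colon Y\to J$ such that $qg=f|_Y$. By (b) and Zorn's lemma there is a maximal one. Extend $g$ to $\bar g\colon X\to J$. Then $f-q\bar g$ induces a map $\bar f\colon X/Y\to Q$. Suppose that $X/Y\ne0$, and choose a non-zero subobject $C\subseteq X/Y$ which is a quotient of $G$. The injective envelope of $X/Y$ has the form $J_C\oplus J'$, where $J_C$ is that of $C$. Define $Y'\supsetneq Y$ by $Y'/Y=(X/Y)\cap J_C$. Then $X/Y'$ embeds in $J'$, so it lies in $\Rcal$. The restriction of $\bar f$ to $Y'/Y$ extends to $J_C$, so it equals $qh$ for some $h\colon Y'/Y\to J$. If $\pi\colon Y'\to Y'/Y$ is the projection, the pair $(Y',\bar g|_{Y'}+h\pi)$ contradicts maximality. Hence $Y=X$.

(2): Theorem~\ref{thm:A} gives (a)$\Rightarrow$(b), and Proposition~\ref{prop:exist}(2) gives (b)$\Rightarrow$(c). Assume (c) and put $\sigma'=\varepsilon_0\oplus\varepsilon_1$. To obtain (a), we must show that every $E\in\Prod\sigma\cap\Prod{\sigma'}$ lies in $\Escr$. A retraction $\sigma^I\to E$ factors through $\varepsilon_0^I$, because $\Hom(\varepsilon_1^I[-1],E)=0$. So $E\in\Prod{\varepsilon_0}\subseteq\Escr$.
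\end{proof}

\begin{example}\label{ex:counter}
The inclusion in (2)(c) cannot be dropped. In the derived category of $\ZZ$, take $\sigma=\QQ/\ZZ$, which is a pure-injective cosilting object for the standard t-structure, and take $\Escr=\Prod\QQ$. The $\Escr$-envelope of $\sigma$ is $\sigma\to0$, so $\varepsilon_0\oplus\varepsilon_1=\sigma[1]$ is cosilting. However, $\Scal$ is the class of torsion groups, which is not closed under products.

The inclusion does hold automatically when $\Escr=\Prod E$ for a summand $E$ of $\sigma$, since the projection $\sigma\to E$ then factors through $\varepsilon_0$.
\end{example}

\section{Mutation and bricks}\label{sec:bricks}

\subsection{Small and large hearts}
We work in the following situation.

\begin{setup}\label{setup}
Let $\Dcal$ be compactly generated, and let $\Bcal\subseteq\Dcal$ be a triangulated subcategory with a t-structure $(\Xcal^b,\Ycal^b)$ whose heart $\Acal$ is a length category. For a torsion pair $\fv$ in $\Acal$, denote by $(\Xcal^b_\fv,\Ycal^b_\fv)$ the right HRS-tilt in $\Bcal$ and by $\Acal_\fv$ its heart. We fix:
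\begin{itemize}
\item torsion pairs $\fu=(\Ucal,\Vcal)$ and $\ft=(\Tcal,\Fcal)$ in $\Acal$ with $\Ucal\subseteq\Tcal$, and the class $\Scal=\Tcal\cap\Vcal$;
\item pure-injective cosilting objects $\sigma_\fu$ and $\sigma_\ft$ in $\Dcal$ whose t-structures $\TT=(\Xcal,\Ycal)$ and $\TT'=(\Xcal',\Ycal')$ have coaisles $\Ycal=(\Xcal^b_\fu)^{\perp_0}$ and $\Ycal'=(\Xcal^b_\ft)^{\perp_0}$.
\end{itemize}
We write $\Hcal$ and $\Hcal'$ for their hearts, and $\Escr=\Prod{\sigma_\fu}\cap\Prod{\sigma_\ft}$.
\end{setup}

\begin{example}
In \cite[Setup 9.1]{ALSV}, one has $\Dcal=\mathrm{D}(R)$ and $\Bcal=\mathrm{D}^b(\fmod R)$ for a left coherent ring $R$, with an intermediate t-structure on $\Bcal$ whose heart is a length category. The objects $\sigma_\fu$ and $\sigma_\ft$ are defined there by exactly the coaisles above. They exist and are pure-injective by \cite[Lemma 3.1 and Corollary 4.2]{MZ} and \cite[Theorem 4.9]{AMV}; these results are needed only to provide the objects named in the theorem.

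If $R$ is left artinian and the t-structure is the standard one, then $\Ycal$ consists of the complexes with no cohomology in negative degrees and with zeroth cohomology in $\Ucal^{\perp_0}$. So $\sigma_\fu$ is, up to equivalence, the two-term cosilting complex of $\fu$. This is the case stated as Theorem C.
\end{example}

Decomposing the objects of $\Tcal$ with respect to $\fu$ gives $\Tcal=\Ucal\star\Scal$, hence $\Xcal^b_\ft=\Xcal^b_\fu\star\Scal$. Also $\Xcal^b_\ft[1]\subseteq\Xcal^b\subseteq\Xcal^b_\fu$. Passing to orthogonal classes, we get
\begin{equation}\label{eq:Y}
\TT\rightsquigarrow\TT'\qquad\text{and}\qquad\Ycal'=\Ycal\cap\Scal^{\perp_0}.
\end{equation}
Let $(\Sbig,\Rbig)$ be the corresponding torsion pair in $\Hcal$.

\begin{lemma}\label{lem:small}
In Setup~\ref{setup} the following hold.
\begin{enumerate}
\item $\Acal_\fu=\Bcal\cap\Hcal$, and the inclusion $\Acal_\fu\to\Hcal$ is exact.
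\item $\Scal=\Acal_\fu\cap\Sbig$. In particular, $\Scal$ is closed under quotients in $\Acal_\fu$.
\item Every simple object of $\Acal_\fu$ is simple in $\Hcal$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Xcal^b_\fu\subseteq\Xcal$ and $\Ycal^b_\fu\subseteq\Ycal$. By orthogonality, $\Bcal\cap\Xcal=\Xcal^b_\fu$ and $\Bcal\cap\Ycal=\Ycal^b_\fu$, and likewise for $\ft$. This gives (1), since short exact sequences in both hearts are triangles. It also gives (2), since $\Bcal\cap\Sbig=\Xcal^b_\ft\cap\Ycal^b_\fu=\Tcal\cap\Vcal$.

(3): Let $M$ be simple in $\Acal_\fu$ and let $0\ne K\subseteq M$ in $\Hcal$. As $K[1]\notin\Ycal$, there is a non-zero map $Z\to K$ with $Z\in\Xcal^b_\fu[-1]$. Truncating $Z$ in $\Bcal$ gives a triangle $Z'\to Z\to L\to Z'[1]$ with $Z'\in\Xcal^b_\fu$ and $L\in\Acal_\fu$. Since $\Hom(Z',K)=0$, there is a non-zero map $L\to K$. The composite $L\to M$ is non-zero, so it is epic in $\Acal_\fu$, and hence in $\Hcal$. Thus $K=M$.
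\end{proof}

By \emph{length} we always mean length in $\Acal$. A short exact sequence in $\Acal_\fu$ with all terms in $\Scal$ is a triangle, so it is exact in $\Acal$ and length is additive on it.

Write $\Ind\sigma$ for the set of isomorphism classes of indecomposable objects in $\Prod\sigma$. By Proposition~\ref{prop:cosilt}, these correspond to the indecomposable injective objects of $\Hcal_\sigma$. Recall that in a Grothendieck category, an indecomposable injective object receives a non-zero map from a simple object $M$ if and only if it is the injective envelope of $M$, and that this envelope determines $M$.

\begin{proposition}\label{prop:simples}
In Setup~\ref{setup}, the object $\sigma_\ft$ is a right mutation of $\sigma_\fu$ if and only if $\Scal=\filt\Mcal$ for a set $\Mcal$ of pairwise non-isomorphic simple objects of $\Acal_\fu$. In that case $\Ind{\sigma_\fu}\setminus\Escr$ and $\Ind{\sigma_\ft}\setminus\Escr$ are both in bijection with $\Mcal$.
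\end{proposition}
\begin{proof}
Suppose that $\sigma_\ft$ is a right mutation of $\sigma_\fu$. By Theorem~\ref{thm:A}(3), $\Sbig$ is a Serre subcategory of $\Hcal$, so $\Scal$ is a Serre subcategory of $\Acal_\fu$. A non-zero object of $\Scal$ is therefore either simple in $\Acal_\fu$ or an extension of two shorter objects of $\Scal$. Induction on length gives $\Scal=\filt\Mcal$ with $\Mcal$ as required.

Conversely, let $\Scal=\filt\Mcal$. The objects of $\Mcal$ are simple in $\Hcal$ by Lemma~\ref{lem:small}, and $\Rbig=\Hcal\cap\Mcal^{\perp_0}$ by \eqref{eq:Y}. So $\Rbig$ consists of the objects with no subobject in $\Mcal$, and it is closed under injective envelopes. By Lemma~\ref{lem:exchange}(1), the injective objects lying in $\Rbig$ are those of $H^0_{\sigma_\fu}(\Escr)$. Hence $\Rbig=\Cogen{H^0_{\sigma_\fu}(\Escr)}$, and $\sigma_\ft$ is a right mutation of $\sigma_\fu$ by Theorem~\ref{thm:A}.

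We have also seen that an object $\alpha\in\Ind{\sigma_\fu}$ lies outside $\Escr$ if and only if $H^0_{\sigma_\fu}(\alpha)$ has a subobject in $\Mcal$. This gives the first bijection.

For the second, note that $\Sbig[-1]$ is a Serre subcategory of $\Hcal'$ by Theorem~\ref{thm:A}(4). So for $M\in\Mcal$, any short exact sequence in $\Hcal'$ with middle term $M[-1]$ shifts to one in $\Hcal$. Hence $M[-1]$ is simple in $\Hcal'$. Let $\beta\in\Ind{\sigma_\ft}$ and $J=H^0_{\sigma_\ft}(\beta)$. By Lemma~\ref{lem:exchange}(1), we have $\beta\notin\Escr$ if and only if $\Hom(\Sbig[-1],J)\ne0$, that is, if and only if $J$ has a non-zero subobject $K[-1]$ with $K\in\Sbig$. Such a $K$ is not in $\Rbig$, so it receives a non-zero map from some $M\in\Mcal$. Therefore $\beta\notin\Escr$ if and only if $J$ is the injective envelope of $M[-1]$ for some $M\in\Mcal$.
\end{proof}

\subsection{Minimal inclusions}
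Following \cite[Definition 9.10]{ALSV}, a left or right mutation of $\sigma$ with respect to $\Escr$ is \textbf{irreducible} if $\Ind\sigma\setminus\Escr$ has exactly one element. A \textbf{brick} is an object whose endomorphism ring is a division ring. An inclusion of torsion classes is \textbf{minimal} if it is proper and no torsion class lies strictly between the two.

\begin{theorem}\label{thm:C}
In Setup~\ref{setup} the following are equivalent.
\begin{enumerate}
\item $\sigma_\ft$ is an irreducible right mutation of $\sigma_\fu$.
\item $\sigma_\fu$ is an irreducible left mutation of $\sigma_\ft$.
\item $\Scal=\filt M$ for some brick $M$ in $\Acal$.
\item $\Ucal\subseteq\Tcal$ is a minimal inclusion of torsion classes in $\Acal$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:A} and Proposition~\ref{prop:simples}, each of (1) and (2) is equivalent to
\begin{enumerate}
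\item[($*$)] $\Scal=\filt M$ for some simple object $M$ of $\Acal_\fu$.
\end{enumerate}
Schur's lemma gives ($*$)$\Rightarrow$(3).

(3)$\Rightarrow$(4): The inclusion is proper because $M\in\Tcal\setminus\Ucal$. Let $\Wcal$ be a torsion class with $\Ucal\subsetneq\Wcal\subseteq\Tcal$. The $\fu$-torsion-free quotient of an object of $\Wcal\setminus\Ucal$ is a non-zero object of $\Wcal\cap\Scal$, and it has $M$ as a quotient. So $M\in\Wcal$, and $\Tcal=\Ucal\star\filt M\subseteq\Wcal$.

(4)$\Rightarrow$($*$): Let $0\ne X\in\Scal$. The class $\Tcal\cap{}^{\perp_0}X$ is closed under quotients and extensions, so it is a torsion class in the length category $\Acal$. It contains $\Ucal$ but not $X$, so it equals $\Ucal$. Consequently
\begin{equation}\label{eq:hom}
\Hom(X',X)\ne0\quad\text{for all non-zero }X,X'\in\Scal .
\end{equation}
Since $\Ucal\ne\Tcal=\Ucal\star\Scal$, we can choose a non-zero object $M\in\Scal$ of least length. The image in $\Acal$ of an endomorphism of $M$ lies in $\Tcal\cap\Vcal$, so it is $0$ or $M$. Hence $M$ is a brick.

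Let $g\colon M\to N$ be an epimorphism in $\Acal_\fu$ with $N\ne0$. Then $N\in\Scal$ by Lemma~\ref{lem:small}(2), and \eqref{eq:hom} gives a non-zero map $h\colon N\to M$. As $g$ is epic, $hg$ is non-zero, hence invertible. So $g$ is an isomorphism, and $M$ is simple in $\Acal_\fu$.

Finally, let $0\ne X\in\Scal$. By \eqref{eq:hom} there is a non-zero map $M\to X$, and it is monic in $\Acal_\fu$. Its cokernel in $\Acal_\fu$ lies in $\Scal$ and is shorter than $X$. By induction on length, $X\in\filt M$. As $\Scal$ is closed under extensions, $\Scal=\filt M$.
\end{proof}

\end{document}
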